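# Exact actions for bilinear composites and Jordan algebras

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which bilinear fermionic composites, used as integration variables in a Berezin integral, have an action reproducing all their correlation functions. Such an action exists for every action of the constituents if and only if the structure matrices of the composites form a semisimple Jordan algebra. Otherwise it fails to exist already for free fermions in a degenerate level. For semisimple Jordan algebras we give it in closed form for any free lattice theory, relativistic or not. We then test the conjecture of Barbaro, Molinari and Palumbo that the features of their action for the spin-zero pair are common to all even composites. The wave operator of pair composites is indeed always static. The structure typical of strong coupling QCD, on the contrary, occurs in a degenerate level exactly when the composites are closed under a Hermitian triple product, and fails for free staggered fermions in two or more dimensions.

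## 1. Introduction

This paper concerns the approach to bosonization in which fermionic composites serve as integration variables in the Berezin integral [1]. The approach needs an action for the composites, which should follow from that of the constituents and give the same correlation functions.

Barbaro, Molinari and Palumbo [2] derived such an action for the spin-zero pair in a degenerate level, omitting terms which wind around the time axis. Its wave operator is *static*: no time derivative survives in the formal continuum limit. For the degeneracies they examined it is also a sum of *link terms*, each containing only two fields, like the mesonic action of QCD at strong coupling [3,4]. They conjectured that these features extend to all even composites, and left open whether the derivation can be generalized.

Later work took other routes. Caracciolo and Palumbo [5] judged the relativistic derivation too difficult and postulated a quadratic action for the pions. The method of boson dominance [6] starts from the constituents but relies on an approximate projection. Exact bosonization formulas [3,7] turn a Berezin integral into an ordinary one when the integrand is already a function of the invariant bilinears of a classical group. We know of no criterion for the existence of the action, and of no exact expression for general composites.

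We solve both problems for bilinear composites on a finite lattice. Specifically we obtain

i) a necessary and sufficient condition for the existence of the action (Sec. 2),

ii) its closed form, winding terms included (Sec. 3),

iii) a proof that the wave operator of pair composites is static, and a necessary and sufficient condition for the link structure (Sec. 4),

iv) exact mesonic actions for free Wilson and staggered fermions, and the non-existence of one for an octet without its singlet (Sec. 5).

Three tools are borrowed. Spaces of symmetric matrices whose inverses also fill a linear space are known to be Jordan algebras [8], and we adapt that argument. The Appendix follows the Lie-theoretic treatment of Poincaré duality by Looijenga and Lunts [9]. The closed form rests on the expansion of Faraut and Korányi [10], which is also the background of the proof of superbosonization by Alldridge and Shaikh [7].

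## 2. Change of variables and existence of the action

We divide the Grassmann generators into *blocks*, each holding the constituents of a given set of composites, for instance those at one lattice site. In a block with generators $\lambda_1,\dots,\lambda_{2\Omega}$ a composite is specified by a complex antisymmetric matrix $A$:

$$\Phi_A=\tfrac12\sum_{b,c}A_{bc}\lambda_b\lambda_c,\qquad \int[d\lambda]\,e^{\Phi_A}={\rm Pf}A. \tag{1}$$

Let $V$ be the linear space of the structure matrices of the chosen composites, and $\mathcal A$ the algebra of polynomials in these composites. Its part $\mathcal A_n$ of degree $n$ is spanned by the $\Phi_A^n$, where $A$ may be restricted to any nonempty open subset of $V$. With several blocks $\mathcal A$ is the tensor product of their algebras. As in refs. [1,2], the integral over the composites is the Berezin integral restricted to $\mathcal A$.

Let the constituents have an even action $S$ without constant term. An *action of the composites* is an element $S^\Phi\in\mathcal A$, also without constant term, such that

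$$\int f\,e^{-S^\Phi}=\int f\,e^{-S}\qquad\text{for all } f\in\mathcal A. \tag{2}$$

The obstruction to solving (2) is the space

$$\mathcal R=\Big\{\rho\in\mathcal A:\ \int\rho f=0\ \text{ for all } f\in\mathcal A\Big\}. \tag{3}$$

Indeed no solution exists if $\int\rho\,e^{-S}\ne0$ for some $\rho\in\mathcal R$. Since the integral factorizes, $\mathcal R=0$ if and only if this holds in each block.

If $\mathcal R=0$, the Grassmann algebra is the direct sum of $\mathcal A$ and of its orthogonal complement $\mathcal A^\perp$ for the form $\int fg$. The projector $P$ on $\mathcal A$ is the product of the projectors $P_i$ of the blocks. It preserves the degree in each block, and $P(fg)=f\,Pg$ for $f\in\mathcal A$. Equation (2) then has the unique solution

$$S^\Phi=-\ln\big(Pe^{-S}\big), \tag{4}$$

the logarithm being a finite series. Any term of $S$ which belongs to $\mathcal A$, such as the pairing interaction, passes unchanged into $S^\Phi$.

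As a test case we use the free action of ref. [2],

$$S_0=\sum_{t=1}^T\lambda^*(t)\cdot[\lambda(t)-x\lambda(t-1)],\qquad\lambda(0)=-\lambda(T), \tag{5}$$

with $x=1-\tau e>0$ and $T\ge2$. Here $\tau$ is the time spacing and $e$ the energy of the level. Each block $\lambda(t)$ carries $V$. Each block $\lambda^*(t)$ carries $V^\dagger$, because $\Phi_A^*=\Phi_{A^\dagger}(\lambda^*)$.

Let $\check V$ be the span of the inverses of the invertible matrices of $V$. Our first result is the following.

**Result A.** *For one block these conditions are equivalent:*

*a) $\mathcal R=0$;*

*b) $V$ contains an invertible matrix, and ${\rm tr}(AC)$ is a perfect pairing between $A\in V$ and $C\in\check V$;*

*c) $V$ contains an invertible matrix $A_0$, and $\mathcal J=VA_0^{-1}$ is a semisimple Jordan algebra for the product $X\circ Y=\frac12(XY+YX)$.*

*We call such a $V$ admissible. If all blocks are admissible, $S^\Phi$ exists and is unique for every $S$. If one is not, $S^\Phi$ does not exist for a generic quadratic $S$. For the action (5) it exists if and only if $V$ is admissible.*

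Assume a). Since $1\notin\mathcal R$, some Pfaffian in $V$ is nonzero. For invertible $A\in V$ and any antisymmetric $B$, differentiation of ${\rm Pf}(A+sB)$ gives

$$\frac1{(\Omega-1)!}\int\Phi_B\,\Phi_A^{\Omega-1}=\tfrac12\,{\rm Pf}A\ {\rm tr}(BA^{-1}). \tag{6}$$

An element of Grassmann degree $2\Omega-2$ is determined by its integrals with all the $\Phi_B$. Hence (6) identifies $\mathcal A_{\Omega-1}$ with $\check V$. By a) the pairing of $\mathcal A_1$ with $\mathcal A_{\Omega-1}$ is perfect, and this is b).

Assume b), and take any invertible $A_0\in V$. For $A=XA_0\in V$ and small $s$,

$$(A_0-sA)^{-1}=\sum_{n\ge0}s^nA_0^{-1}X^n\in\check V, \tag{7}$$

so every coefficient lies in $\check V$. The first order gives $A_0^{-1}\mathcal J\subset\check V$, which is an equality because the dimensions agree. The second order then gives $X^2\in\mathcal J$, so that $\mathcal J$ is a Jordan algebra. The pairing in b) becomes ${\rm tr}(XY)$. The radical of $\mathcal J$ is an ideal of nilpotent matrices, so it lies in the kernel of this form and vanishes. This is c).

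Assume c). The algebra $\mathcal J$ contains the unit matrix. It therefore contains the polynomials and the inverses of its elements, and also $XYX=2X\circ(X\circ Y)-X^2\circ Y$. It follows that $\check V=A_0^{-1}\mathcal J$, that invertible elements of $\check V$ have their inverses in $V$, and that

$$ACA\in V,\qquad CAC\in\check V\qquad(A\in V,\ C\in\check V). \tag{8}$$

The units $E_k$ of the simple ideals of $\mathcal J$ are mutually annihilating idempotents of sum 1, and $E_kA_0=A_0E_k^T$. A linear change of the generators thus splits the block into smaller ones, each with a simple $\mathcal J$.

Let then $\mathcal J$ be simple, with rank $r$, Jordan trace ${\rm tr}_{\mathcal J}$ and Jordan determinant $\Delta$. The form $(X,Y)={\rm tr}_{\mathcal J}(X\circ Y)$ is nondegenerate. Up to a factor it is the only symmetric form satisfying $(X\circ Y,Z)=(X,Y\circ Z)$ [10]. Since ${\rm tr}(XY)$ has this property,

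$${\rm tr}X=2\nu\,{\rm tr}_{\mathcal J}X,\qquad\det X=\Delta(X)^{2\nu},\qquad\nu=\Omega/r. \tag{9}$$

The second identity follows from the first applied to the powers of $X$. The number $\nu$ is an integer, because for a primitive idempotent $E$ the antisymmetric matrix $EA_0$ has rank $2\nu$. Equation (9) proves b). In the Appendix we show that b) and (8) imply a).

It remains to prove the statements of non-existence. Let $0\ne\rho\in\mathcal R$, and write a quadratic action as $S=-\Phi_Q$, where $Q$ acts on all the generators. The exponentials $e^{\Phi_Q}$ span the even elements of the Grassmann algebra. Hence $\int\rho\,e^{\Phi_Q}$ is a nonzero polynomial in $Q$, and $S^\Phi$ can exist only on its zero set.

For the action (5) choose a nonzero $\rho$ in the space $\mathcal R$ of one block, homogeneous of Grassmann degree $2n$. Then $\rho(t)\rho^*(t)$ belongs to the space $\mathcal R$ of the whole system. The equal-time propagator is $(1+x^T)^{-1}$ times the unit matrix, so Wick's theorem gives

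$$\langle\rho(t)\rho^*(t)\rangle=(1+x^T)^{-2n}\|\rho\|^2>0, \tag{10}$$

where $\|\rho\|^2$ is the sum of the squared moduli of the coefficients of $\rho$. Thus (2) has no solution, and Result A is proved.

The criterion is easy to apply. A single composite with invertible structure matrix is always admissible. Consider instead the pairs of angular momentum 0 and 2 in a level $j$, and take for $A_0$ the spin-zero pair. Then $\mathcal J$ is spanned by the unit matrix and the quadrupole operators, so it contains $J_+^2$. For $j\ge5/2$ the square $J_+^4$ is nonzero and is not in $\mathcal J$, so *these pairs have no free action*. For $j=3/2$ they span all antisymmetric matrices and are admissible.

## 3. The action of the composites

From now on $V$ is admissible unless otherwise stated. To evaluate (4) we associate to each element $f$ of the Grassmann algebra a polynomial on $\check V$:

$$\tilde f(C)=e^{D_C}f\big|_{\lambda=0},\qquad D_C=\tfrac12\sum_{b,c}C_{bc}\,\partial_b\partial_c, \tag{11}$$

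with left derivatives. Wick's theorem reads

$$\int e^{\Phi_A}f={\rm Pf}A\ \tilde f(A^{-1}). \tag{12}$$

Taking $f=e^{\Phi_Q}$ we see that its transform is $\det(1+QC)^{1/2}$. The root is the polynomial equal to 1 at $C=0$.

By (12), $f\in\mathcal A^\perp$ if and only if $\tilde f$ vanishes on $\check V$. Therefore $Pf=L\tilde f$ for a linear map $L$ which does not depend on $f$. It is a product over blocks, so we need it only for simple $\mathcal J$.

We use the following facts [10]. The polynomials on a simple complex Jordan algebra decompose into irreducible spaces $\mathcal P_{\bf m}$ of its structure group, labelled by integers $m_1\ge\dots\ge m_r\ge0$ whose sum is the degree. There are nondegenerate kernels $K_{\bf m}\in\mathcal P_{\bf m}\otimes\mathcal P_{\bf m}$ such that, for invertible $X$ and small $Y$,

$$e^{(X,Y)}=\sum_{\bf m}K_{\bf m}(X,Y),\qquad\big[\Delta(X)\Delta(X^{-1}+Y)\big]^s=\sum_{\bf m}[s]_{\bf m}K_{\bf m}(X,Y), \tag{13}$$

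$$[s]_{\bf m}=\prod_{i=1}^r\prod_{k=0}^{m_i-1}\Big(s+\frac a2(i-1)-k\Big). \tag{14}$$

The Peirce constant $a$ is 1 for symmetric $r\times r$ matrices, 2 for all $r\times r$ matrices and 4 for antisymmetric $2r\times2r$ matrices. For the spin factor of dimension $n$ one has $r=2$ and $a=n-2$. These are all the simple algebras which can be realized by matrices.

Write $A=XA_0$ and $C=A_0^{-1}Y$, and collect the composites in the $\mathcal J$-valued variable $\hat\Phi$ defined by $(X,\hat\Phi)=\Phi_{XA_0}$. By (9) and (13),

$$\det(1+AC)^{1/2}=\sum_{\bf m}[\nu]_{\bf m}K_{\bf m}(X,Y),\qquad e^{\Phi_A}=\sum_{\bf m}K_{\bf m}(X,\hat\Phi).$$

The first expression is the transform of the second, which belongs to $\mathcal A$. Hence $L$ maps the first to the second. The factor $[\nu]_{\bf m}$ is nonzero exactly when $m_1\le\nu$. Since the $e^{\Phi_A}$ span $\mathcal A$, only these signatures occur in any transform. Comparing the components in $X$ we obtain

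$$Lp=\frac{p(\hat\Phi)}{[\nu]_{\bf m}}\qquad(p\in\mathcal P_{\bf m},\ m_1\le\nu). \tag{15}$$

We have thus proved the general formula.

**Result B.** *For admissible composites and any $S$, the weight $e^{-S^\Phi}$ is obtained by applying the rule (15), block by block, to the transform of $e^{-S}$. For a free action $S=-\Phi_Q$,*

$$S^\Phi=-\ln\Big\{L\,\det(1+QC)^{1/2}\Big\},\qquad C=\bigoplus_iC_i,\quad C_i\in\check V_i. \tag{16}$$

For a single composite $\Phi=\Phi_{A_0}$ one has $C=yA_0^{-1}$, and the rule is

$$L\,y^n=\frac{(\Omega-n)!}{\Omega!}\,\Phi^n. \tag{17}$$

This is the substitution rule of ref. [2].

We shall need two consequences of (16). Suppose that $Q$ has no entries within a block, and draw a link between the blocks $i$ and $j$ whenever $Q_{ij}\neq0$.

1) Let $A_I$ be a basis of $V$, with composites $\Phi_I$, and let $C^I\in\check V$ satisfy $\frac12{\rm tr}(A_IC^J)=\delta_I^J$. On linear functions $L$ is the substitution $C\to\hat C=\sum_IC^I\Phi_I$. Modulo terms of degree at least two in the composites of some block, $L$ therefore respects products, and

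$$-S^\Phi\simeq\tfrac12\,{\rm tr}\ln(1+Q\hat C). \tag{18}$$

In particular the quadratic part of $-S^\Phi$, which defines the wave operator, is exactly

$$\tfrac12\sum_{i<j}{\rm tr}\big(Q_{ij}\hat C_jQ_{ij}^T\hat C_i\big). \tag{19}$$

2) Suppose that $Q_{ij}\check V_jQ_{ij}^T\subset V_i$ for both orientations of every link. Taking the transform in block $j$ alone we find

$$W_{ij}\equiv P_j\exp(\lambda_i^TQ_{ij}\lambda_j)=L_j\exp\Phi_{Q_{ij}CQ_{ij}^T}(\lambda_i), \tag{20}$$

which belongs to $\mathcal A$. If the link $ij$ is the only one reaching $j$, then $P_j$ acts on this factor alone, and $W_{ij}$ can be taken out of all the remaining projections. Repeating the step we conclude that *on a graph without cycles $-S^\Phi$ is the sum of the link terms $\ln W_{ij}$*.

## 4. The free action of pair composites

In this Section we examine the conjecture of ref. [2] for the action (5).

Consider first the wave operator. Here we allow an arbitrary one-body Hamiltonian $h$, so that $x=1-\tau h$ is a matrix. By (19) the quadratic part of $-S^\Phi$ is

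$$\sum_{t,I,J}\Phi_I^*(t)\big[N_1^{IJ}\Phi_J(t)+N_x^{IJ}\Phi_J(t-1)\big],\qquad N_x^{IJ}=\tfrac12{\rm tr}\big(C^{I\dagger}xC^Jx^T\big). \tag{21}$$

The matrix $N_1$ is a Gram matrix, hence positive definite, and $N_x=N_1+O(\tau)$. The two terms add rather than cancel. The operator tends to $2N_1$, and the time derivative is of relative order $\tau$. Thus *the wave operator is static for all admissible pairs and all $h$*.

We return to a degenerate level. The graph of (5) is a single cycle, and we call *winding terms* those which contain every block.

**Result C.** *For admissible $V$ and the action (5) these conditions are equivalent:*

*a) apart from winding terms, $S^\Phi$ is a sum of link terms;*

*b) $S^\Phi$ has no term of the type $\Phi^*(t)\Phi^*(t)\Phi(t)\Phi(t-1)$;*

*c) $\check V=V^\dagger$;*

*d) $AB^\dagger A\in V$ for all $A,B\in V$.*

Condition d) says that the pair operators and their adjoints generate a Lie algebra containing no further pairs. This is the situation of the quasispin model and of the models of Ginocchio [11].

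By (8), c) implies d). Conversely d) gives $A(A^\dagger A)^n\in V$ by induction. For invertible $A$ it follows that $(A^\dagger)^{-1}=A(A^\dagger A)^{-1}\in V$. Hence $\check V\subset V^\dagger$, and the dimensions agree.

Assume c). Setting the generators of one block to zero commutes with $P$ and with the logarithm, and turns the cycle into a path. Property 2) of Sec. 3 applies to this path, and proves a).

The link terms are explicit. For simple $\mathcal J$ define $\hat\Phi^*$ by $(Y,\hat\Phi^*)=\Phi_{A_0^{-1}Y}(\lambda^*)$. From (13), (15) and (20),

$$S^\Phi=-\sum_t\Big\{\ln\mathcal B\big(\Phi^*(t),\Phi(t)\big)+\ln\mathcal B\big(\Phi^*(t),x^2\Phi(t-1)\big)\Big\}+\text{winding terms}, \tag{22}$$

$$\mathcal B(\Phi^*,\Phi)=\sum_{m_1\le\nu}\frac{K_{\bf m}(\hat\Phi^*,\hat\Phi)}{[\nu]_{\bf m}}. \tag{23}$$

For semisimple $\mathcal J$ one multiplies these factors over the simple ideals.

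Obviously a) implies b), so it remains to deduce c) from b). We retain only the blocks $\lambda^*(t)$, $\lambda(t)$ and $\lambda(t-1)$, and project in the last two. To first order in each of them the weight is $(1+\omega_t)(1+x^2\omega_{t-1})$, where

$$\omega_s=\sum_I\Phi_I(s)\,\Phi_{C^I}(\lambda^*(t)).$$

We now project in the block $\lambda^*(t)$ and take the logarithm. The term of $-S^\Phi$ mentioned in b) is

$$x^2\big[P(\omega_t\omega_{t-1})-P\omega_t\,P\omega_{t-1}\big]=x^2P\big[(\omega_t-P\omega_t)(\omega_{t-1}-P\omega_{t-1})\big]. \tag{24}$$

For $B\in\check V$ write $P\Phi_B(\lambda^*)=\Phi_{B^\parallel}(\lambda^*)$ and $B^\perp=B-B^\parallel$. This decomposition is characterized by $B^\parallel\in V^\dagger$ and ${\rm tr}(C^\dagger B^\perp)=0$ for all $C\in\check V$.

Expanding the determinant, we find that the transform of $\Phi_{B_1^\perp}\Phi_{B_2^\perp}$ at $C^\dagger$ is $-\frac12{\rm tr}(B_1^\perp C^\dagger B_2^\perp C^\dagger)$. So b) amounts to

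$${\rm tr}\big(B_1^\perp C^\dagger B_2^\perp C^\dagger\big)=0\qquad(B_1,B_2,C\in\check V). \tag{25}$$

We first show that $\check V$ then contains a unitary matrix. On the invertible elements of $\check V$ the function ${\rm tr}\,B^\dagger B-\ln\det B^\dagger B$ diverges at infinity and near the singular matrices. It therefore has a minimum, at $U$ say. Stationarity gives

$${\rm tr}(C^\dagger U)={\rm tr}\big(C^\dagger(U^\dagger)^{-1}\big)\qquad(C\in\check V).$$

As $(U^\dagger)^{-1}\in V^\dagger$, this means $U^\parallel=(U^\dagger)^{-1}$. Equation (25) with $B_1=B_2=C=U$ becomes ${\rm tr}(UU^\dagger-1)^2=0$, so $U$ is unitary.

Next we put $C=U$ in (25). By (8) the matrix $U^\dagger B_1^\parallel U^\dagger$ lies in $\check V^\dagger$ and does not contribute to the trace. Hence ${\rm tr}(U^\dagger B_1U^\dagger B_2^\perp)=0$. Since $U^\dagger=U^{-1}\in V$, Eq. (8) and the equality of dimensions give $U^\dagger\check VU^\dagger=V$.

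Thus $B_2^\perp$ has zero trace against both $V$ and $\check V^\dagger$. Its adjoint belongs to $\check V^\dagger+V$, and so $B_2^\perp=0$. This proves $\check V\subset V^\dagger$, hence c), and completes the proof of Result C.

Let us specialize to one composite $\Phi=\sum_{m>0}a_m\lambda_{-m}\lambda_m$, with all $a_m\ne0$. Condition c) requires all the $|a_m|$ to be equal. When they equal 1, Eq. (23) becomes

$$\mathcal B(z)=\sum_{n=0}^\Omega\frac{(\Omega-n)!}{\Omega!\,n!}\,z^n,\qquad z=\Phi^*\Phi. \tag{26}$$

The link terms of (22) are then the action of ref. [2], whose conjectured form is established for every $\Omega$. The winding terms, which are contained in (16), restore the correct partition function $(1+x^T)^{2\Omega}$.

When the $|a_m|$ differ, set $u_m=|a_m|^{-2}$ and let $\bar u$ be their mean. By permutation symmetry $P$ maps each summand of $\Phi^*$ to $\Phi^*/\Omega$, and each product of two distinct summands to $\Phi^{*2}/[\Omega(\Omega-1)]$. From (24), $S^\Phi$ then contains the mixed term

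$$\frac{x^2\sum_m(u_m-\bar u)^2}{\Omega^3(\Omega-1)}\;[\Phi^*(t)]^2\,\Phi(t)\,\Phi(t-1). \tag{27}$$

This is the simplest counterexample to the conjectured link structure.

## 5. Relativistic fermions

For mesons a block consists of the $\Omega$ variables $\bar\psi$ and the $\Omega$ variables $\psi$ of one site, and the composites are $\bar\psi\Gamma\psi$. Their structure matrices have off-diagonal blocks $\Gamma$ and $-\Gamma^T$. Result A therefore applies directly to the span of the $\Gamma$, and $\check V$ is parametrized by the matrices $c$ in the span of their inverses. For $S=-\bar\psi k\psi$, Eq. (16) becomes

$$e^{-S^\Phi}=L\det(1+kc),\qquad c=\bigoplus_xc_x. \tag{28}$$

Consider first the composites of ref. [5], $\sigma=\bar\psi\psi$ and $\vec\pi=i\bar\psi\gamma_5\vec\tau\psi$, with $\Omega=24$. They form the spin factor of dimension 4, so that $r=2$, $a=2$ and $\nu=12$.

Write $c=s+i\gamma_5\vec\tau\cdot\vec p$. The space $\mathcal P_{(n+l,n)}$ consists of the products $(s^2+\vec p^{\,2})^nh_l$, with $h_l$ a harmonic polynomial of degree $l$. For $n+l\le12$ the rule (15) is

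$$L\big[(s^2+\vec p^{\,2})^nh_l(s,\vec p)\big]=\frac{(12-n-l)!\,(13-n)!}{12!\;13!}\Big(\frac{\sigma^2+\vec\pi^2}4\Big)^nh_l\Big(\frac\sigma2,-\frac{\vec\pi}2\Big). \tag{29}$$

Equations (28) and (29) give the exact action of these mesons for any quadratic quark action.

For Wilson fermions with parameter $w$ the on-site term is proportional to $\sigma$ and passes unchanged into $S^\Phi$. The hopping matrices are $k_{x,x\pm\mu}=\frac12(w\mp\gamma_\mu)$. Each link contributes $-{\rm tr}(k_{xy}c_yk_{yx}c_x)$ to $\ln\det(1+kc)$, and on linear functions $s\to\sigma/\Omega$, $\vec p\to-\vec\pi/\Omega$. The quadratic part of $-S^\Phi$ is therefore

$$\frac1{4\Omega}\sum_{x,\mu}\Big[(1-w^2)\,\sigma_x\sigma_{x+\mu}+(1+w^2)\,\vec\pi_x\cdot\vec\pi_{x+\mu}\Big]. \tag{30}$$

The pion wave operator does not vanish at zero momentum, so it is static. This property was assumed in ref. [5], and here it follows from the quark action.

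Next take staggered fermions with $N$ colours and the single composite $M_x=\bar\psi_x\psi_x$. The hopping matrix is antisymmetric, with entries $\pm\frac12$ on the links. For two neighbouring sites, (17) and (28) give

$$L\big(1+\tfrac14y_xy_{x'}\big)^N=\mathcal B\big(\tfrac14M_xM_{x'}\big),$$

where $\mathcal B$ is (26) with $\Omega=N$. This is the $U(N)$ one-link integral of the strong coupling theory [4]. By property 2) the free action and the strong coupling action coincide on any graph without cycles. This explains the similarity noticed in ref. [2].

In two or more dimensions they differ. Take a lattice cycle of length $\ell$ with no links between non-consecutive sites, such as the boundary of a rectangle with sides at least two. By (18), $-S^\Phi$ contains the term

$$(-1)^{\ell-1}\,2N^{1-\ell}\;k_{x_1x_2}\cdots k_{x_\ell x_1}\;M_{x_1}\cdots M_{x_\ell}. \tag{31}$$

The two orientations contribute equally because $\ell$ is even, and no other closed walk visits each of these sites exactly once. Since $S^\Phi$ is unique, *the exact free action is not a sum of link terms, and its range grows without bound with the size of the lattice*.

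Finally consider an adjoint multiplet, $\Gamma=\Gamma_0\otimes F$. Here $\Gamma_0$ is a fixed invertible matrix in spin and colour, and $F$ ranges over the traceless matrices in $N_f\ge3$ flavours. The span of the $F^{-1}$ is invariant under conjugation. It contains the inverse of ${\rm diag}(1,\dots,1,1-N_f)$, which is neither traceless nor a multiple of the unit matrix. It is therefore the whole matrix algebra, so $\dim\check V=N_f^2>\dim V$. Hence *the octet alone is not admissible, whereas the nonet is*.

This obstruction is realized by free staggered fermions of mass $m>0$, for which $\Gamma_0=1$. By (6), $\rho=(\bar\psi_x\psi_x)^{\Omega-1}$ is a polynomial in the adjoint composites, and it belongs to $\mathcal R$ because ${\rm tr}F=0$. On the other hand

$$\langle\rho\rangle=\Omega!\,(-G)^{\Omega-1}\neq0,\qquad G=m\big[(m^2-k^2)^{-1}\big]_{xx}>0,$$

where $k$ is the hopping matrix. No action for the adjoint multiplet can reproduce this expectation value.

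## 6. Conclusions

The derivation of ref. [2] extends to every action of the constituents precisely for those bilinear composites which form a semisimple Jordan algebra. For free constituents the result is Eq. (16), and the spin-zero pair is its case of rank one. The condition has physical content. It admits the chiral quartet and the meson nonet. It excludes the octet alone, and the pairs of angular momentum 0 and 2 in a level with $j\ge5/2$.

The two features conjectured in ref. [2] have different fates. The wave operator is static for all admissible pair composites, and in the relativistic examples treated above. The link structure holds in a degenerate level only under the closure condition of Result C, and the cycles of a higher-dimensional lattice destroy it for staggered fermions.

All our statements are identities on a finite lattice and concern bilinear composites. We have not studied whether the loop terms (31) can be truncated near the continuum limit.

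## Appendix

In this Appendix we show that condition b) of Result A, together with (8), implies $\mathcal R=0$. We use three standard theorems on complex Lie algebras of matrices [12]:

- the radical is orthogonal to the derived algebra for the trace form;
- the algebra is the sum of its radical and of a semisimple subalgebra;
- every invariant subspace in a finite-dimensional representation of a semisimple algebra has an invariant complement.

Regard $\Phi_A$ as a multiplication operator on the Grassmann algebra of the block, and set

$$\mathcal N_M=\sum_{b,c}M_{bc}\lambda_b\partial_c-\tfrac12{\rm tr}M.$$

The anticommutation rules give

$$[\Phi_A,D_C]=\mathcal N_{AC},\qquad[\mathcal N_{AC},\Phi_B]=\Phi_{ACB+BCA},\qquad[\mathcal N_{AC},D_{C'}]=-D_{CAC'+C'AC}. \tag{32}$$

Let $A$ range over $V$ and $C$ over $\check V$. By (8), polarized, and the Jacobi identity, the operators $\Phi_A$, $\mathcal N_{AC}$ and $D_C$ span a Lie algebra $\mathfrak g$.

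This algebra contains $\mathcal N_1=[\Phi_{A_0},D_{A_0^{-1}}]$, which is the Grassmann degree minus $\Omega$. Commutation with $\mathcal N_1$ multiplies the three kinds of operators by $2$, $0$ and $-2$. In particular $\mathfrak g=[\mathfrak g,\mathfrak g]$, and every ideal is the sum of its components of the three kinds.

The trace over the Grassmann algebra is

$${\rm Tr}(\Phi_AD_C)=2^{2\Omega-3}\,{\rm tr}(AC). \tag{33}$$

By b) and the first theorem, the radical of $\mathfrak g$ contains no nonzero $\Phi_A$ or $D_C$. It therefore commutes with all of them, and is central because they generate $\mathfrak g$. By the second theorem $[\mathfrak g,\mathfrak g]$ is then semisimple, and this is $\mathfrak g$ itself.

We have $D_C1=0$, and $\mathcal N_{AC}1$ is a constant. Hence (32) shows that $\mathcal A$ is invariant under $\mathfrak g$. Two integrations by parts give $\int(D_Cf)g=\int f(D_Cg)$ for even $f$ and $g$, and the same symmetry is obvious for $\Phi_A$. So $\mathcal R$ is invariant as well, and by the third theorem it has an invariant complement $\mathcal R'$ in $\mathcal A$.

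Both subspaces are graded, being invariant under $\mathcal N_1$. The part of $\mathcal A$ of degree zero consists of the constants, and $1\notin\mathcal R$ because ${\rm Pf}A_0\ne0$. Therefore $1\in\mathcal R'$. Repeated multiplication by the $\Phi_A$ gives $\mathcal R'=\mathcal A$, that is $\mathcal R=0$.
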